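\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Set-up}
\newtheorem{question}{Question}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Prob}{Prob}
\title{Nonsingular hypersurfaces of low degree without linear subspaces
over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $q$ and $k$, we determine up to a constant factor how large $n$
must be for every hypersurface of degree $d$ in $\PP^n$ over $\Fq$
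to contain a $k$-plane defined over $\Fq$.
The answer is $d^{k+1}$, the order given by the Chevalley--Warning theorem,
and not the order $d^k$ given by counting dimensions.
It is the same for nonsingular hypersurfaces.
In particular, there are nonsingular hypersurfaces of degree $O(\sqrt n)$
in $\PP^n$ without $\Fq$-lines.
\end{abstract}

\section{Introduction}
Over an algebraically closed field, every hypersurface of degree $d\geq 3$
in $\PP^n$ contains a $k$-plane if and only if
$(k+1)(n-k)\geq\binom{d+k}{k}$; see \cite{DM}.
For fixed $k$, this asks $n$ to be of order $d^k$.
Over a finite field, repeated use of the Chevalley--Warning theorem
produces a rational $k$-plane when
\begin{equation}\label{CW}
n\geq\binom{d+k}{k+1}+k,
\end{equation}
which is of order $d^{k+1}$.
For this argument see Leep and Schmidt \cite{LS},
de Frutos Fern\'andez, Garai, Isham, Murayama and Smith \cite{FGIMS},
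and, in an affine setting, Cohen and Tal \cite{CT}.
For nonsingular hypersurfaces in sufficiently large characteristic,
(\ref{CW}) can be relaxed \cite{FGIMS}. There the order $d^k$ is enough,
in line with the irreducibility theorem of Beheshti and Riedl \cite{BR}.
Lines on cubics were studied closely by Debarre, Laface and Roulleau
\cite{DLR}.

As far as we know, the hypersurfaces without rational $k$-planes
found so far come from norm forms, from a random choice of the equation,
or from special examples of low degree, and none goes beyond the order $d^k$.
So, over a given finite field, a factor $d$ has remained between the two bounds.
Even for lines, the threshold was only known to lie between a multiple
of $d$ and about $d^2/2$.

\medskip

Throughout, $\Fq$ is a finite field of characteristic $p$, and
$\theta_q(j)=1+q+\dots+q^j$.
An \emph{$\Fq$-$k$-plane} is a $k$-dimensional linear subspace of $\PP^n$
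defined over $\Fq$.
A hypersurface $\{F=0\}$ \emph{contains} it if $F$ vanishes on it
identically, and not merely at its $\Fq$-points.
Nonsingularity refers to the algebraic closure.
For $k\geq1$ we put
\[
\Theta=\theta_q(0)+\theta_q(1)+\dots+\theta_q(k),
\qquad
\gamma(q,k)=\frac{1}{4^{k+1}\,\Theta^{2k+1}} .
\]

Our main result closes the gap, in favor of the larger order.

\begin{theorem}\label{main}
Fix $q$ and $k\geq 1$, and let $d$ be sufficiently large in terms of $q$ and $k$.
Then for every $n$ with
\[
k+1\leq n\leq\gamma(q,k)\,d^{k+1}
\]
there is a nonsingular hypersurface of degree $d$ in $\PP^n$ over $\Fq$
which contains no $\Fq$-$k$-plane.
\end{theorem}

Together with (\ref{CW}), this gives the order of the threshold.

\begin{corollary}\label{order}
Let $\nu_q(d,k)$ be the largest $n$ such that some nonsingular hypersurface
of degree $d$ in $\PP^n$ over $\Fq$ contains no $\Fq$-$k$-plane.
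For fixed $q$ and $k\geq1$ and all large $d$,
\[
\lfloor\gamma(q,k)\,d^{k+1}\rfloor\leq\nu_q(d,k)<\binom{d+k}{k+1}+k .
\]
The same inequalities hold if singular hypersurfaces are allowed.
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For lines the range is $n\leq d^2/(16(q+2)^3)$.
We have not tried to optimize the constant.
\item Let $n=\lfloor d^{\alpha}\rfloor$, where $\alpha>1$ is not an integer,
and let $d$ be large. The largest dimension of a linear subspace that every
hypersurface of degree $d$ in $\PP^n$ contains is $\lfloor\alpha\rfloor$
over $\overline{\mathbb{F}}_q$. By Corollary~\ref{order} and (\ref{CW}),
it is exactly $\lfloor\alpha\rfloor-1$ over $\Fq$.
\item No pair of a constant and a lower bound for $d$ works for all $q$ at once;
see Proposition~\ref{large}.
\end{enumerate}
\end{remark}

The model for our construction is the classical anisotropic form
$\sum_{i<d}t^i\Nm(x^{(i)})$ in $d^2$ variables over $\Fq((t))$,
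where $\Nm$ is a norm form of degree $d$ (cf.\ \cite{Lan}).
Its terms cannot cancel, because they have different valuations.
We need a form with constant coefficients which behaves in this way
on every $\Fq$-$k$-plane at once, so $t$ is not available.
We replace it with Moore determinants, whose order of vanishing on such a plane
can be changed by a Frobenius twist without changing the leading coefficient.
The $2\times2$ Moore determinant is known to give systems of alternating forms
without isotropic planes; see \cite{BGH,GQ}.
The form we obtain is singular.
To smooth it we prove a Bertini theorem in which $n$ may be arbitrarily large
compared with $d$, using Poonen's decoupling of derivatives \cite{Poo}.

\section{Preliminary}
We collect four tools, which can be read separately.

\subsection{The upper bound}
We recall the proof of (\ref{CW}), for $r$ forms.

\begin{lemma}\label{upper}
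Let $k\geq0$. If $n\geq r\binom{d+k}{k+1}+k$, then any $r$ forms of degree $d$
in $\Fq[X_0,\dots,X_n]$ vanish on a common $\Fq$-$k$-plane.
\end{lemma}
\begin{proof}
Suppose that the forms vanish on the span $L$ of independent vectors
$u_0,\dots,u_{j-1}\in\Fq^{n+1}$, where $0\leq j\leq k$.
The spaces of dimension $j+1$ containing $L$ are the spaces
$\langle L,v\rangle$, with $v\neq0$ in a fixed complement of $L$.
For each of the forms $F$, expand
\[
F(t_0u_0+\dots+t_{j-1}u_{j-1}+v)=\sum_{|a|<d}t^aF_a(v),
\qquad \deg F_a=d-|a| .
\]
The degrees of all the $F_a$ add up to $r\binom{d+j}{j+1}$,
which is less than the dimension $n+1-j$ of the complement.
By the Chevalley--Warning theorem, the $F_a$ have a common zero $v\neq0$
over $\Fq$. The forms then vanish on $\langle L,v\rangle$, and we continue.
\end{proof}

\subsection{Weights}
A \emph{frame} is a sequence $u=(u_0,\dots,u_k)$ of linearly independent
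vectors in $\Fq^{n+1}$. For a polynomial $G$ in $X=(X_0,\dots,X_n)$, put
\[
G|_u=G(t_0u_0+\dots+t_ku_k).
\]
Thus $\{F=0\}$ contains the $k$-plane spanned by $u$ if and only if
$F|_u$ is the zero polynomial.

\begin{notation}
The \emph{weight} of a monomial is
$\wt(t_0^{a_0}\cdots t_k^{a_k})=\sum_i i\,a_i$.
For a scalar $\lambda$, possibly zero, and a monomial $\tau$, we write
$f\approx\lambda\cdot\tau$ if every monomial of $f-\lambda\tau$
has weight at least $\wt(\tau)+1$.
We fix a total order on monomials in which smaller weights come first.
For $f\neq0$, the first monomial occurring in $f$ is denoted by $\ini(f)$.
\end{notation}

The following facts are immediate. For (iii), use Gaussian elimination.

\begin{lemma}\label{weights}
\begin{enumerate}[{\rm (i)}]
\item If $f_i\approx\lambda_i\cdot\tau_i$ for $1\leq i\leq m$, then
$\prod f_i\approx(\prod\lambda_i)\cdot\prod\tau_i$.
If all $\lambda_i$ are zero, then every monomial of $\prod f_i$ has weight
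at least $\wt(\prod\tau_i)+m$.
\item Let $\pi$ be an $\Fq$-linear map between two extensions of $\Fq$,
applied to polynomials coefficient by coefficient.
Then $\pi(G)|_u=\pi(G|_u)$, and $f\approx\lambda\cdot\tau$ implies
$\pi(f)\approx\pi(\lambda)\cdot\tau$.
\item If $\mathcal{W}$ is a finite-dimensional space of polynomials,
then $\ini(f)$ takes exactly $\dim\mathcal{W}$ values on
$\mathcal{W}\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\subsection{Moore determinants}
Let $E=\mathbb{F}_{q^{n+1}}$, with a basis $\omega_0,\dots,\omega_n$ over $\Fq$.
For $0\leq j\leq k$, put
\[
M_j(X)=\det\Bigl(\sum_{l=0}^n\omega_l^{q^a}X_l^{q^{a'}}\Bigr)_{0\leq a,a'\leq j},
\qquad
\mu_j=t_0^{q^j}t_1^{q^{j-1}}\cdots t_j .
\]
So $M_j$ is a form of degree $\theta_q(j)$ over $E$.
We write $M_j(X^q)$ for $M_j(X_0^q,\dots,X_n^q)$.
For an integer $r\geq0$, put
\[
\xi_r(X)=\sum_{l=0}^n\omega_lX_l^{1+r(q-1)},
\]
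so that $\xi_0=M_0$.

\begin{lemma}\label{moore}
For each frame $u$ there are nonzero elements $\eta_0,\dots,\eta_k$ of $E$
such that, for all $j$ and $r$,
\[
M_j|_u\approx\eta_j\cdot\mu_j,\qquad
M_j(X^q)|_u\approx\eta_j\cdot\mu_j^q,\qquad
\xi_r|_u\approx\eta_0\cdot t_0^{1+r(q-1)} .
\]
\end{lemma}
\begin{proof}
The elements $z_i=\xi_0(u_i)$ of $E$ are linearly independent over $\Fq$.
Since $u_i$ has coordinates in $\Fq$, the $(a,a')$ entry of the matrix
restricts to $\sum_iz_i^{q^a}t_i^{q^{a'}}$. By the Cauchy--Binet formula,
\[
M_j|_u=\sum_{J}\det(z_i^{q^a})_{0\leq a\leq j,\ i\in J}\,
\det(t_i^{q^{a'}})_{i\in J,\ 0\leq a'\leq j},
\]
where $J$ runs over the subsets of $\{0,\dots,k\}$ with $j+1$ elements.
The monomials here are $t_{i_0}t_{i_1}^q\cdots t_{i_j}^{q^j}$
with distinct indices, and $\mu_j$ is the only one of least weight.
Its coefficient is $\eta_j=\pm\det(z_i^{q^a})_{0\leq a,i\leq j}$.
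This is nonzero, because $z_0,\dots,z_j$ are linearly independent over $\Fq$
\cite[Lemma~3.51]{LN}. Note that $\eta_0=z_0$.

The second formula follows, since $M_j(X^q)|_u$ is obtained from $M_j|_u$
by replacing each $t_i$ with $t_i^q$.
The terms of weight zero in $\xi_r|_u$ are found by setting
$t_1=\dots=t_k=0$. As $x^{1+r(q-1)}=x$ for $x\in\Fq$, this gives
the third formula.
\end{proof}

\subsection{Powers of a subspace}
For $\Fq$-subspaces $A$ and $B$ of a finite extension $\kappa$ of $\Fq$,
let $AB$ be the span of the products $xy$ with $x\in A$ and $y\in B$.
The \emph{stabilizer} of $A\neq0$ is the subfield
$\{x\in\kappa\mid xA\subset A\}$.
The linear Kneser theorem of Hou, Leung and Xiang \cite{HLX} says that,
for nonzero $A$ and $B$,
\begin{equation}\label{kneser}
\dim AB\geq\dim A+\dim B-\dim L,
\end{equation}
where $L$ is the stabilizer of $AB$. All dimensions are over $\Fq$.

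\begin{lemma}\label{powers}
Let $W\subset\kappa$ be a subspace which contains $1$ and generates $\kappa$
as a field over $\Fq$, and let $b\geq1$. If $W^b\neq\kappa$, then
$\dim W^b\geq\frac b2\dim W$.
\end{lemma}
\begin{proof}
Let $L$ be the stabilizer of $W^b$, and let $V=LW$.
Then $L\neq\kappa$ and $V^b=W^b$.
Since $W$ generates $\kappa$, the $L$-vector space $V$ contains $L$ properly.
Hence $\dim V\geq2\dim L$.
For $1\leq i\leq b$, the stabilizer of $V^i$ contains $L$ and is contained
in that of $V^b$, so it equals $L$. By (\ref{kneser}),
$\dim V^{i+1}\geq\dim V^i+\frac12\dim V$ for $1\leq i<b$.
Therefore $\dim W^b\geq\frac b2\dim V\geq\frac b2\dim W$.
\end{proof}

\section{A Bertini theorem independent of the dimension}
Poonen's theorem \cite{Poo} gives nonsingular hypersurfaces when $n$ is fixed
and $d$ is large. Here $n$ will be much larger than $d$,
and only a special kind of perturbation can be allowed.
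The next theorem has no restriction on $n$.

\begin{theorem}\label{bertini}
Let $n\geq1$. Put $b=\lceil2\log_2(40d)\rceil+2$ and $e=p(b+q+1)+1$,
and suppose that $d>e$.
Let $F\in\Fq[X_0,\dots,X_n]$ be a form of degree $d$ which vanishes,
together with its partial derivatives, at every point of $\PP^n(\Fq)$.
Then the ideal $(X_0^{d-e},\dots,X_n^{d-e})$ of $\Fq[X_0,\dots,X_n]$ contains
a form $H$ of degree $d$ such that $\{F+H=0\}$ is nonsingular.
\end{theorem}
\begin{proof}
\emph{Step 1: the $\Fq$-points.}
Put
\[
H_0=\sum_{i=0}^nX_i^d\quad\text{if }p\nmid d,\qquad
H_0=X_0^d+\sum_{i=1}^nX_{i-1}X_i^{d-1}\quad\text{if }p\mid d .
\]
The hypersurface $\{H_0=0\}$ is nonsingular.
In the second case, an example of Gabber \cite[11.4.6]{KS}, the vanishing
of the partial derivatives gives $X_1=0,\dots,X_n=0$ in turn,
and then $H_0=X_0^d$.

Let $\Delta_{ij}=X_i^qX_j-X_iX_j^q$. We take
\[
H=H_0+\sum_{i\neq j}X_j^{d-e}\Delta_{ij}^p\,G_{ij},
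\]
where the $G_{ij}$ are independent, uniformly random forms of degree $pb+1$
over $\Fq$. Then $H$ has degree $d$ and lies in the required ideal.
At an $\Fq$-point, $F+H$ has the same value and the same partial derivatives
as $H_0$. So no $\Fq$-point is singular.
We show that the probability of a singular closed point of degree at least $2$
is less than $1$.

\emph{Step 2: decoupling.}
Let $P$ be a closed point of $\PP^n$ of degree at least $2$,
with residue field $\kappa(P)$.
Choose $j$ with $X_j(P)\neq0$, and let $W_P\subset\kappa(P)$ be the span of
the elements $(X_l/X_j)(P)$. The numbers
\[
s(P)=\dim W_P,\qquad h(P)=\dim W_P^b
\]
do not depend on $j$. The smallest $\Fq$-linear subspace containing $P$,
which we call its span, has dimension $s(P)-1$.
Call $P$ \emph{full} if $h(P)=\deg P$. By Lemma~\ref{powers},
\begin{equation}\label{notfull}
h(P)\geq b\,s(P)/2\quad\text{if $P$ is not full.}
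\end{equation}

Since $P$ is not rational, it lies in one of the open sets
$U_{ij}=\{X_j\Delta_{ij}\neq0\}$.
Fix $(i,j)$, set $X_j=1$, and call the other coordinates $x_1,\dots,x_n$.
Let $f$ and $\Delta$ be the polynomials obtained from $F+H$ and $\Delta_{ij}$.
Following \cite[Lemma~2.6]{Poo}, we generate $G_{ij}$ as
\[
g_0+x_1g_1^p+\dots+x_ng_n^p+g_{n+1}^p,
\]
where the $g_l$ are independent and uniformly random polynomials,
of degree at most $pb+1$ for $l=0$ and at most $b$ for $l\geq1$.
This does not change the distribution of $G_{ij}$.
We condition on $g_0$ and on the other forms $G_{i'j'}$. Then
\[
f=f_0+\sum_{l=1}^nx_l(\Delta g_l)^p+(\Delta g_{n+1})^p
\]
with $f_0$ fixed. The singular points in the chart $X_j=1$ are the common zeros of
\[
\varphi_l=\frac{\partial f}{\partial x_l}
=\frac{\partial f_0}{\partial x_l}+(\Delta g_l)^p\quad(1\leq l\leq n),
\qquad \varphi_{n+1}=f .
\]
Each $\varphi_l$ has degree at most $d$ and depends only on $g_1,\dots,g_l$.
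Let $P\in U_{ij}$. When $g_1,\dots,g_{l-1}$ are given, the condition
$\varphi_l(P)=0$ prescribes the value $g_l(P)$, because $\Delta(P)\neq0$.
This value is uniformly distributed in $W_P^b$. Hence
\begin{equation}\label{onestep}
\Prob\bigl(\varphi_l(P)=0\mid g_1,\dots,g_{l-1}\bigr)\leq q^{-h(P)}
\qquad(1\leq l\leq n+1).
\end{equation}

\emph{Step 3: full points.}
By (\ref{onestep}), a full point of degree $a$ is singular with probability
at most $q^{-(n+1)a}$. There are fewer than $q^{(n+1)a}/(a(q^a-1))$
closed points of degree $a$.
So the probability that some full point is singular is at most
\[
\sum_{a\geq2}\frac1{a(q^a-1)}\leq\sum_{a\geq2}\frac23\cdot2^{-a}=\frac13 .
\]

\emph{Step 4: the other points.}
Fix $(i,j)$, an integer $s$ with $2\leq s\leq n+1$, and an $\Fq$-linear subspace
$\Lambda\subset\PP^n$ of dimension $s-1$.
Let $B$ be the set of closed points of $U_{ij}$ which are not full
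and have span $\Lambda$. We may suppose that $B\neq\emptyset$.

For a subset $I\subset\{1,\dots,n+1\}$, we define finite collections
$\mathcal{Z}_0,\dots,\mathcal{Z}_{n+1}$ of integral closed subschemes of the
chart $\mathbb{A}^n_{\Fq}$, each of which contains a point of $B$.
Let $\mathcal{Z}_0=\{\Lambda\cap\mathbb{A}^n\}$, and proceed as follows.
\begin{itemize}
\item If $l\in I$, take each $Z\in\mathcal{Z}_{l-1}$ on which $\varphi_l$
does not vanish identically. Put in $\mathcal{Z}_l$ those irreducible components
of $Z\cap\{\varphi_l=0\}$ which contain a point of $B$.
\item If $l\notin I$, put in $\mathcal{Z}_l$ those $Z\in\mathcal{Z}_{l-1}$
on which $\varphi_l$ vanishes identically.
\end{itemize}
If a point of $B$ is singular, then by following a component through it
at each step we see that $\mathcal{Z}_{n+1}\neq\emptyset$ for some $I$.
The dimension drops at each step in $I$, so this $I$ has at most $s-1$ elements.

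Fix $I$ with $|I|\leq s-1$, and let $D_l$ be the sum of the degrees
of the members of $\mathcal{Z}_l$. Thus $D_0=1$.
For $l\in I$, B\'ezout's theorem gives $D_l\leq dD_{l-1}$.
For $l\notin I$, note that $\mathcal{Z}_{l-1}$ depends only on
$g_1,\dots,g_{l-1}$. Applying (\ref{onestep}) and (\ref{notfull}) to one point
of $B$ on each of its members, we get
$\mathbb{E}(D_l)\leq q^{-bs/2}\,\mathbb{E}(D_{l-1})$ for the expected values.
At least $n+2-s$ steps are of this second kind. Hence
\[
\Prob(\mathcal{Z}_{n+1}\neq\emptyset)\leq\mathbb{E}(D_{n+1})
\leq d^n\,q^{-bs(n+2-s)/2}.
\]

There are at most $2^{n+1}$ choices of $I$ and fewer than $4q^{s(n+1-s)}$
choices of $\Lambda$. Also $s(n+2-s)\geq n+1$, and $q^{b/2-1}\geq40d$.
So the contribution of one triple $(i,j,s)$ is at most
\[
2^{n+3}d^n\,q^{-(b/2-1)s(n+2-s)}\leq2^{n+3}d^n(40d)^{-(n+1)}
\leq4\cdot20^{-(n+1)} .
\]
There are fewer than $(n+1)^3$ triples, and
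$4(n+1)^3\,20^{-(n+1)}<\frac13$ for $n\geq1$.
With Step~3, the probability that $\{F+H=0\}$ is singular is less than $\frac23$.
\end{proof}

\section{Construction (the first step)}
In this section we produce many forms over $E$ whose restrictions to a frame
have the same leading coefficient but different leading monomials.

\begin{setup}\label{setup1}
Fix $q$ and $k\geq1$, and let $n\geq k$. Choose $v$ with $1\leq v\leq q-1$
such that
\[
\delta:=v+\theta_q(1)+\dots+\theta_q(k)\equiv1\pmod{q-1}.
\]
Let $m$ be the largest integer with $m\leq d/(3\Theta)$ and
$m\equiv d\pmod{q-1}$. We suppose that $d$ is so large that $m\geq2$. Put
\[
C=\{c=(c_1,\dots,c_k)\in\mathbb{Z}^k\mid0\leq c_j\leq m/\Theta
\text{ for all }j\}.
\]
Let $\mu=t_0^v\mu_1\cdots\mu_k$ and $w_0=m\wt(\mu)$. For $c\in C$, put
\[
\|c\|=\sum_{j=1}^kc_j\theta_q(j),\qquad
r_c=\frac{d-m\delta}{q-1}-\|c\|,\qquad
\tau_c=\mu^m\,t_0^{r_c(q-1)}\prod_{j=1}^k\mu_j^{c_j(q-1)} .
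\]
\end{setup}

\begin{lemma}\label{monomials}
\begin{enumerate}[{\rm (i)}]
\item For $c\in C$ we have $\|c\|<m$, and $r_c$ is a nonnegative integer.
\item The $\tau_c$ are distinct monomials of degree $d$, and
$w_0\leq\wt(\tau_c)<w_0+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\|c\|\leq(m/\Theta)(\Theta-1)<m$.
The number $r_c$ is an integer, because $m\delta\equiv d\pmod{q-1}$.
Since $\delta\leq\Theta+q-2$ and $\Theta\geq q+2$,
\[
m\delta+(q-1)\|c\|\leq m(\Theta+2q-3)\leq3\Theta m\leq d .
\]
So $r_c\geq0$.

(ii) The degree of $\tau_c$ is $m\delta+(q-1)(r_c+\|c\|)=d$.
If $c\neq c'$, let $j$ be the largest index with $c_j\neq c'_j$.
The variable $t_j$ occurs in $\mu_j$ but not in $\mu_i$ for $i<j$,
so its exponents in $\tau_c$ and $\tau_{c'}$ differ. Finally,
\[
(q-1)\wt(\mu_j)=(q-1)\sum_{i=0}^ji\,q^{j-i}=\theta_q(j)-j-1 .
\]
Hence $0\leq\wt(\tau_c)-w_0\leq\|c\|<m$.
\end{proof}

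\begin{lemma}\label{factors}
There are forms $Z_{c,i}\in E[X]$ and monomials $\tau_{c,i}$,
for $c\in C$ and $1\leq i\leq m$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\deg Z_{c,i}=\deg\tau_{c,i}$, and $\prod_{i=1}^m\tau_{c,i}=\tau_c$.
\item Each $Z_{c,i}$ vanishes on $\Fq^{n+1}$.
\item For each frame $u$ there is a nonzero $\eta(u)\in E$ such that
$Z_{c,i}|_u\approx\eta(u)\cdot\tau_{c,i}$ for all $c$ and $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y=M_0^vM_1\cdots M_k$.
For $1\leq j\leq k$, let $Y_j$ be obtained from $Y$ by replacing the factor
$M_j$ with $M_j(X^q)$.
For $r\geq0$, let $Y^{(r)}$ be obtained from $Y$ by replacing one factor $M_0$
with $\xi_r$.
Given a frame $u$, put $\eta(u)=\eta_0^v\eta_1\cdots\eta_k\neq0$.
By Lemmas~\ref{moore} and \ref{weights}\,(i),
\[
Y|_u\approx\eta(u)\cdot\mu,\qquad
Y_j|_u\approx\eta(u)\cdot\mu\,\mu_j^{q-1},\qquad
Y^{(r)}|_u\approx\eta(u)\cdot\mu\,t_0^{r(q-1)} .
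\]
Let the list $Z_{c,1},\dots,Z_{c,m}$ consist of $c_j$ copies of $Y_j$
for each $j$, one copy of $Y^{(r_c)}$, and copies of $Y$ in the remaining places.
This is possible because $\sum c_j\leq\|c\|<m$.
Let $\tau_{c,i}$ be the corresponding monomial in the display above.
Then (i) and (iii) hold.

Each $Z_{c,i}$ is divisible by $M_1$ or by $M_1(X^q)$.
At a point of $\Fq^{n+1}$ the two columns of either determinant are equal.
This proves (ii).
\end{proof}

\section{Construction (continuation)}
We now cut the element $\eta(u)$, which has $n+1$ coordinates over $\Fq$,
into blocks of $m$ coordinates. The norm of each block will be the coefficient
of one of the monomials $\tau_c$.

\begin{setup}\label{setup2}
Assume Set-up~\ref{setup1}. Let $K=\mathbb{F}_{q^m}$.
Let $\sigma$, $\Tr$ and $\Nm$ be the $q$-th power map, the trace and the norm
of $K$ over $\Fq$, and choose $\lambda\in K$ with $\Tr(\lambda)=1$.
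Given a subset $C'\subset C$ and a family $\pi=(\pi_c)_{c\in C'}$
of $\Fq$-linear maps $\pi_c\colon E\to K$, put
\[
G_c=\Tr\Bigl(\lambda\prod_{i=1}^m\sigma^i\bigl(\pi_c(Z_{c,i})\bigr)\Bigr),
\qquad
F_\pi=\sum_{c\in C'}G_c .
\]
Here $\pi_c$, $\sigma$ and $\Tr$ act on coefficients only.
So $F_\pi$ is a form of degree $d$ over $\Fq$.
\end{setup}

\begin{proposition}\label{key}
\begin{enumerate}[{\rm (i)}]
\item The form $F_\pi$ and its partial derivatives vanish on $\PP^n(\Fq)$.
\item Let $u$ be a frame such that $\pi_c(\eta(u))\neq0$ for some $c\in C'$.
Then $F_\pi|_u\neq0$, and $\ini(F_\pi|_u)\in\{\tau_c\mid c\in C'\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) An $\Fq$-linear map on coefficients commutes with differentiation,
and with evaluation at a point of $\Fq^{n+1}$.
By Lemma~\ref{factors}\,(ii), each of the $m\geq2$ factors in $G_c$
vanishes at such a point. The claim follows.

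(ii) Put $y_c=\pi_c(\eta(u))$.
By Lemmas~\ref{factors}\,(iii) and \ref{weights}\,(ii),
\[
\sigma^i\bigl(\pi_c(Z_{c,i})\bigr)\big|_u\approx\sigma^i(y_c)\cdot\tau_{c,i}.
\]
We multiply these relations by Lemma~\ref{weights}\,(i).
Since $\prod_{i=1}^m\sigma^i(y_c)=\Nm(y_c)$ lies in $\Fq$ and $\Tr(\lambda)=1$,
we obtain
\[
G_c|_u\approx\Nm(y_c)\cdot\tau_c .
\]
Moreover, if $y_c=0$, then every monomial of $G_c|_u$ has weight at least
$\wt(\tau_c)+m\geq w_0+m$.

Let $w$ be the least value of $\wt(\tau_c)$ among the $c\in C'$
with $y_c\neq0$. By Lemma~\ref{monomials}, $w<w_0+m$.
So the terms of $F_\pi|_u$ of weight at most $w$ add up to
\[
\sum_{c\in C',\ \wt(\tau_c)=w}\Nm(y_c)\,\tau_c .
\]
The monomials $\tau_c$ are distinct, and at least one of these coefficients
is nonzero. This proves (ii).
\end{proof}

It remains to leave room for the perturbation in Theorem~\ref{bertini}.

\begin{proof}[Proof of Theorem~\ref{main}]
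Let $e$ be as in Theorem~\ref{bertini}. Then $e=O(\log d)$,
so $d>e$ when $d$ is large.
Here and below, the implied constants depend only on $q$ and $k$.
Let $\mathcal{W}\subset\Fq[t_0,\dots,t_k]$ be the span of the products
$\ell^{d-e}A$, where $\ell$ is a linear form and $A$ is a form of degree $e$,
both over $\Fq$. Up to scalars there are $\theta_q(k)$ nonzero choices of $\ell$.
Hence
\[
\dim\mathcal{W}\leq\theta_q(k)\binom{e+k}{k}=O\bigl((\log d)^k\bigr).
\]
If $H$ is a form of degree $d$ over $\Fq$ in the ideal
$(X_0^{d-e},\dots,X_n^{d-e})$, then
\begin{equation}\label{inW}
H|_u\in\mathcal{W}\quad\text{for every frame }u,
\end{equation}
because each $X_j|_u$ is a linear form over $\Fq$.

Let $C'$ be the set of those $c\in C$ for which $\tau_c$ is not equal to
$\ini(f)$ for any nonzero $f\in\mathcal{W}$.
By Lemmas~\ref{weights}\,(iii) and \ref{monomials}\,(ii),
$|C'|\geq(m/\Theta)^k-\dim\mathcal{W}$. Since $m=d/(3\Theta)+O(1)$,
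\begin{equation}\label{count}
m|C'|\geq(1-o(1))\frac{d^{k+1}}{3^{k+1}\Theta^{2k+1}}
\geq\gamma(q,k)\,d^{k+1}+1
\end{equation}
for all large $d$. None of this depends on $n$.

Now let $k+1\leq n\leq\gamma(q,k)d^{k+1}$.
By (\ref{count}), there is an injective $\Fq$-linear map
$\pi=(\pi_c)\colon E\to K^{C'}$.
For every frame $u$ we have $\eta(u)\neq0$, so Proposition~\ref{key}\,(ii)
applies. It shows that $F_\pi|_u\neq0$ and that $\ini(F_\pi|_u)=\tau_c$
for some $c\in C'$. By the choice of $C'$,
\begin{equation}\label{notinW}
F_\pi|_u\notin\mathcal{W}\quad\text{for every frame }u .
\end{equation}
By Proposition~\ref{key}\,(i) and Theorem~\ref{bertini}, there is a form $H$
satisfying (\ref{inW}) such that $\{F_\pi+H=0\}$ is nonsingular.
By (\ref{inW}) and (\ref{notinW}), $(F_\pi+H)|_u\neq0$ for every frame $u$.
So this hypersurface contains no $\Fq$-$k$-plane.
\end{proof}

Corollary~\ref{order} follows from Theorem~\ref{main} and Lemma~\ref{upper}.

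\section{Supplementary}
We add a statement about systems of forms, and a comparison with large fields.

\subsection{Systems of forms}
Lemma~\ref{upper} also has the right order in the number of forms.

\begin{proposition}
Fix $q$ and $k\geq1$, and let $d$ be sufficiently large.
For all $r\geq1$ and $k\leq n\leq r\,\gamma(q,k)\,d^{k+1}$, there are $r$ forms
of degree $d$ in $\Fq[X_0,\dots,X_n]$ which vanish on no common $\Fq$-$k$-plane.
\end{proposition}
\begin{proof}
By (\ref{count}), $rm|C|\geq n+1$. So there is an injective $\Fq$-linear map
$(\pi^{(1)},\dots,\pi^{(r)})\colon E\to(K^C)^r$.
For each frame $u$, some $\pi^{(i)}(\eta(u))$ is nonzero.
Then $F_{\pi^{(i)}}|_u\neq0$ by Proposition~\ref{key}\,(ii).
\end{proof}

\subsection{Comparison with large characteristic}
The next statement is an explicit variant of the large characteristic result
of \cite{FGIMS}. Its proof is a routine use of exponential sums,
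and we include it for contrast with Theorem~\ref{main}.

\begin{proposition}\label{large}
Let $d\geq2$, $p>d$ and $q\geq d^4$. If $n\geq4\binom{d+k}{k}+3$,
then every nonsingular hypersurface of degree $d$ in $\PP^n$ over $\Fq$
contains an $\Fq$-$k$-plane.
\end{proposition}
\begin{proof}
Let $F$ be the equation, put $R=\binom{d+k}{k}$, and let $\psi$ be
a nontrivial additive character of $\Fq$.
Let $u=(u_0,\dots,u_k)$ be uniformly random in $(\Fq^{n+1})^{k+1}$,
and define $F|_u$ as for frames. Then
\[
\Prob(F|_u=0)=q^{-R}\sum_{\phi}\mathbb{E}\,\psi\bigl(\phi(F|_u)\bigr),
\]
where $\phi$ runs over the linear functionals on the forms of degree $d$
in $t_0,\dots,t_k$.

Let $\phi\neq0$. Since $p>d$, the $d$-th powers of linear forms over $\Fq$
span all forms of degree $d$. So $\phi(\ell^d)\neq0$ for some $\ell=\sum a_it_i$.
Replace each $u_i$ with $u_i+a_ix$, where $x\in\Fq^{n+1}$.
Then $\phi(F|_u)$ becomes a polynomial in $x$ of degree $d$,
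with leading form $\phi(\ell^d)F(x)$.
This form is nonsingular and $p\nmid d$.
By Deligne's theorem \cite[Th\'eor\`eme~8.4]{Del}, the sum of $\psi$ over $x$
has absolute value at most $(d-1)^{n+1}q^{(n+1)/2}$. Hence
\[
\bigl|\mathbb{E}\,\psi(\phi(F|_u))\bigr|\leq
\bigl((d-1)q^{-1/2}\bigr)^{n+1}\leq q^{-(n+1)/4}\leq q^{-R-1}.
\]
It follows that $\Prob(F|_u=0)\geq q^{-R}-q^{-R-1}$.
The probability that $u$ is not a frame is at most
$\theta_q(k)q^{-(n+1)}<q^{k-n}\leq q^{-R-1}$.
Since $q>2$, some frame satisfies $F|_u=0$.
\end{proof}

Thus $\nu_q(d,k)$ is $O(d^k)$ when $p>d$ and $q\geq d^4$,
whereas it has order $d^{k+1}$ when $q$ is fixed.
Our arguments leave two finer points undecided.

\begin{question}
For fixed $q$ and $k$, does $\nu_q(d,k)/d^{k+1}$ have a limit as $d\to\infty$,
and what is it?
\end{question}

\begin{question}
If $q$ is sufficiently large in terms of $d$ and $k$, is the order $d^k$
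enough for all hypersurfaces, singular or not, in every characteristic?
\end{question}

\end{document}
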